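# A counting proof of the criterion for unique expansions in number systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konyagin, Protasov and Talambutsa proved that three properties of a base-$n$ system with $n$ digits are equivalent: expansions are unique, the associated refinable function is integrable, and the zeros of the digit polynomial cut the $n$-ary tree. We give a short, self-contained proof. Earlier proofs reach the tree condition through Fourier analysis on the line or through tiling theory. We reach it by choosing a residue class that contains as many digit strings as possible and applying the pigeonhole principle.

## 1. Introduction

Let $n\ge2$, and let $A$ be a set of $n$ nonnegative integers with $0\in A$. An *expansion* of an integer is a representation $\sum_{i=0}^{J}\alpha_i n^i$ with $\alpha_i\in A$ and $\alpha_J\ne0$. Zero has only the empty expansion.

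The *$n$-ary tree* $\mathcal T$ has root $0$, whose children are $1/n,\dots,(n-1)/n$. Every other vertex $t$ has the children $(t+k)/n$, $0\le k<n$. A *minimal cut set* is a set of non-root vertices that meets every infinite path from the root exactly once.

**Theorem** ([KPT, Theorem 2]). *The following are equivalent.*

**(a)** *Every natural number has at most one expansion.*

**(b)** *The compactly supported solution of the refinement equation*
$$\varphi(t)=\sum_{a\in A}\varphi(nt-a)\tag{1}$$
*belongs to $L^1(\mathbb R)$.*

**(c)** *The tree $\mathcal T$ has a minimal cut set consisting of zeros of $\mathbf c(t)=\frac1n\sum_{a\in A}e^{-2\pi i at}$.*

In (b), "the solution" is the nonzero compactly supported distribution satisfying (1). It is unique up to a scalar; the proof of this is recalled at the end of Section 4.

### Earlier proofs

I know of three routes to the theorem.

1. **Subdivision schemes.** In [KPT], the proof of (a)⇔(b) uses convergence of the transition operator on distributions, a pure-type law for the solution, and Hutchinson's theorem. The proof of (b)⇔(c) follows Protasov [P]. It uses the Riemann–Lebesgue lemma, Poisson summation and the Paley–Wiener theorem.

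2. **Kenyon's criterion.** Lagarias and Wang [LW1, Theorem 1.1] showed that (a) holds exactly when the self-similar set with digits $A$ has positive measure. Kenyon [K] characterized this by the zeros of $\mathbf c$; see also [LW2]. Lai, Lau and Rao [LLR, §§2, 5] present his criterion together with Protasov's tree form of it. This route writes the Fourier transform of $\varphi$ as an infinite product. It uses the Riemann–Lebesgue lemma in one direction and an argument with distributions in the other.

3. **Tilings.** An and He [AH, Theorem 1.5] recently proved a finite form of Kenyon's criterion in every dimension. Their key step produces one finite set whose sum with the $\ell$-digit numbers is equidistributed modulo $n^\ell$ for every $\ell$ [AH, Theorem 3.5]. They derive it from the Lagarias–Wang tiling theorem and a measurable decomposition of the tile into integer fibres. For the converse they quote Kenyon's criterion.

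All three routes connect the discrete conditions (a) and (c) through a set, function or distribution on $\mathbb R$.

### What is new

The contribution of this paper is a direct proof of (a)⇔(c) that uses only counting and finite sums. Both conditions turn out to say that the number of $j$-digit strings in a residue class modulo $n^j$ is bounded independently of $j$.

The main point is Step 2 below. It obtains An and He's equidistribution property in one paragraph, with no tile, tiling or measure. Evaluating that property at roots of unity is the same step as [AH, Lemma 3.6]. The underlying device, that a maximum which is also an average must be attained everywhere, is familiar from Friedman's work on road colouring [F].

Condition (b) is then attached by the standard volume argument for self-similar tiles (compare [LW1]), which is not new and is given in full. The complete proof uses no Fourier transform on $\mathbb R$ and no result from the papers above.

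## 2. Notation

Put $N=\max A$ and $P(z)=\sum_{a\in A}z^a$. The *value* of a word $w=w_0\dots w_{j-1}\in A^j$ is $[w]=\sum_i w_in^i$. Concatenation satisfies $[vw]=[v]+n^j[w]$ for $v\in A^j$, and
$$P_j(z):=\sum_{w\in A^j}z^{[w]}=P(z)P(z^n)\cdots P(z^{n^{j-1}}).$$

Padding expansions with leading zeros shows that (a) is the same as

**(a′)** *Distinct words of equal length have distinct values.*

The map $t\mapsto\zeta=e^{-2\pi it}$ identifies the vertices of $\mathcal T$ with the complex numbers $\zeta$ such that $\zeta^{n^j}=1$ for some $j$. The root becomes $1$, the parent of $\zeta\ne1$ is $\zeta^n$, and $\mathbf c(t)=P(\zeta)/n$.

Let $Z$ be the set of vertices $\zeta$ such that $P$ vanishes neither at $\zeta$ nor at any of its ancestors. Since $P(1)=n\ne0$, this is a subtree containing the root, and
$$\zeta\in Z\iff P_j(\zeta)\ne0\qquad\text{whenever }\zeta^{n^j}=1.\tag{2}$$
Condition (c) is the same as

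**(c′)** *$Z$ is finite.*

Indeed, under (c) the subtree $Z$ has no infinite path, so it is finite by König's lemma. Conversely, if $Z$ is finite, every infinite path from the root leaves $Z$ exactly once. The vertices outside $Z$ whose parent lies in $Z$ then form a minimal cut set, and they are zeros of $P$.

## 3. Proof of (a)⇔(c)

For $j\ge1$ and $k\in\mathbb Z$, let
$$r_j(k)=\#\{w\in A^j:\ [w]\equiv k\pmod{n^j}\},\qquad M=\sup_{j,k}r_j(k).$$

**Step 1: (a′) holds if and only if $M<\infty$.**

Words of length $j$ have values in $[0,Nn^j)$. This interval contains $N$ integers from each class modulo $n^j$, so (a′) gives $M\le N$.

If instead two distinct words of equal length have the same value, then so do all $2^m$ concatenations of $m$ blocks chosen from these two. Hence $M\ge2^m$ for every $m$.

**Step 2: if $M<\infty$, then $Z$ is finite.**

Choose $j$ and $0\le k<n^j$ with $r_j(k)=M$. Let $v_1,\dots,v_M$ be the words counted by $r_j(k)$, and write $[v_i]=k+n^ju_i$ with integers $u_i\ge0$.

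Fix $\ell\ge1$ and consider the $Mn^\ell$ sums
$$u_i+[w],\qquad 1\le i\le M,\quad w\in A^\ell,$$
counted with multiplicity. The words $v_iw\in A^{j+\ell}$ are distinct, and
$$[v_iw]=k+n^j\bigl(u_i+[w]\bigr).$$
So for any $q$, at most $r_{j+\ell}(k+n^jq)\le M$ of the sums are congruent to $q$ modulo $n^\ell$. There are only $n^\ell$ classes, so **every class contains exactly $M$ of the sums**.

Put $U(z)=\sum_{i=1}^M z^{u_i}$. This is a nonzero polynomial that does not depend on $\ell$. Given $\zeta\in Z\setminus\{1\}$, choose $\ell$ with $\zeta^{n^\ell}=1$. Then
$$U(\zeta)P_\ell(\zeta)=\sum_{i,w}\zeta^{u_i+[w]}=M\sum_{q=0}^{n^\ell-1}\zeta^q=0.$$
By (2), $U(\zeta)=0$. Hence $\#Z\le1+\deg U$.

**Step 3: if $Z$ is finite, then $M<\infty$.**

The sum of $\zeta^m$ over the $n^j$-th roots of unity is $n^j$ if $n^j\mid m$, and is $0$ otherwise. Therefore
$$r_j(k)=\sum_{\zeta^{n^j}=1}\zeta^{-k}\,\frac{P_j(\zeta)}{n^j}.$$
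Each term has modulus at most $1$, and by (2) it vanishes unless $\zeta\in Z$. Hence $M\le\#Z$.

Steps 1–3 prove (a)⇔(c). ∎

## 4. Proof of (a)⇔(b)

Let $S_j=\{[w]:w\in A^j\}$, so that (a′) says $\#S_j=n^j$ for all $j$. Write $|E|$ for Lebesgue measure. Iterating (1) gives
$$\varphi(t)=\sum_{w\in A^j}\varphi(n^jt-[w]).\tag{3}$$

**(b)⇒(a).** The set $E=\{t:\varphi(t)\ne0\}$ satisfies $0<|E|<\infty$. By (3), it is covered up to a null set by the sets $n^{-j}(E+s)$, $s\in S_j$. Thus $|E|\le\#S_j\cdot n^{-j}|E|$, which forces $\#S_j=n^j$.

**(a)⇒(b).** Put $K_0=[0,N]$ and $K_{j+1}=n^{-1}(K_j+A)$. Since $K_1\subset K_0$, these compact sets decrease. Let $K$ be their intersection.

By induction, $K_j=n^{-j}(S_j+[0,N])$. This set contains the $n^j$ disjoint intervals $n^{-j}[s,s+1)$, $s\in S_j$. Hence $|K|=\lim_j|K_j|\ge1$.

Letting $j\to\infty$ in $\mathbf 1_{K_{j+1}}(t)\le\sum_{a\in A}\mathbf 1_{K_j}(nt-a)$ gives
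$$\mathbf 1_K(t)\le\sum_{a\in A}\mathbf 1_K(nt-a).$$
Both sides have integral $|K|$, so they agree almost everywhere. Thus $\mathbf 1_K$ is a nonzero, compactly supported, integrable solution of (1). This proves the theorem. ∎

**The meaning of "the solution".** The wording of (b) presupposes the standard fact that the compactly supported distributions solving (1) form a one-dimensional space. Here is a proof for completeness.

One nonzero solution is the law of $X=\sum_{i\ge1}d_in^{-i}$, where the $d_i$ are independent and uniform on $A$. Indeed, $X=(d_1+X')/n$, where $X'$ is a copy of $X$ independent of $d_1$.

It remains to show that a compactly supported solution $\psi$ with $\langle\psi,1\rangle=0$ is zero. For a test function $f$, put
$$f_j(x)=n^{-j}\sum_{w\in A^j}f\bigl(n^{-j}(x+[w])\bigr).$$
Since $\|f_j^{(m)}\|_\infty\le n^{-jm}\|f^{(m)}\|_\infty$, the functions $f_j-f_j(0)$ tend to $0$ with all derivatives, uniformly on compact sets. By (3), $\langle\psi,f\rangle=\langle\psi,f_j\rangle=\langle\psi,f_j-f_j(0)\rangle\to0$. So $\psi=0$.

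## 5. Complements

Nothing in this section is needed for the theorem.

**An example.** Take $n=4$ and $A=\{0,1,8,9\}$, so that $P(z)=(1+z)(1+z^8)$. Here $M=2$, attained by the one-letter words $0$ and $8$. These give $U(z)=1+z^2$, and indeed $Z=\{1,i,-i\}$. The cut set consists of $-1$ and the eight solutions of $\zeta^8=-1$.

**A finite test.** In Step 2 each $u_i$ is less than $N$. Therefore (a) holds if and only if $\#Z\le N$. To decide (a), grow $Z$ from the root until it is complete or has more than $N$ vertices.

**Prime and composite bases.** We include short proofs of the two remaining results on residues in [KPT]. Here the $n$ nonnegative digits need not include $0$. A digit set is *irreducible* if $n$ and the differences of the digits have greatest common divisor $1$. Part (i) goes back to Kenyon [K], and its deduction from (c) is the usual one. The example in (ii) is the one in [KPT], a product form in the sense of Odlyzko [O].

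**Corollary** ([KPT, Theorems 3 and 4]).

(i) *If $n=p$ is prime, an irreducible set of $p$ digits has unique expansions if and only if its digits are distinct modulo $p$.*

(ii) *If $n$ is composite, some irreducible set of $n$ digits has unique expansions and contains two digits congruent modulo $n$.*

*Proof.* (i) Suppose the digits are distinct modulo $p$. The lowest digit $\alpha_0$ in an expansion of $k>0$ is determined by $k$ modulo $p$. The other digits form an expansion of $(k-\alpha_0)/p<k$, so uniqueness follows by induction.

Conversely, uniqueness implies (a′) whether or not $0\in A$. Condition (a′) and irreducibility are unchanged by translating $A$, so we may assume $\min A=0$. By (c), $P$ vanishes at a root of unity of order $p^m$ for some $m\ge1$. Its minimal polynomial is $\Phi(z)=\sum_{i=0}^{p-1}z^{ip^{m-1}}$. The remainder of $P$ modulo $z^{p^m}-1$ is therefore $\Phi R$ with $\deg R<p^{m-1}$.

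It follows that the number of digits congruent to $k$ modulo $p^m$ depends only on $k$ modulo $p^{m-1}$. Since $0\in A$, each of the $p$ classes $ip^{m-1}$ contains a digit, and this accounts for all the digits. Irreducibility forces $m=1$, so the digits are distinct modulo $p$.

(ii) Write $n=de$ with $d,e>1$, and take $A=\{x+ndy:0\le x<d,\ 0\le y<e\}$. This set contains $0$, $1$ and $nd$, so it is irreducible and has two congruent digits. A word with letters $x_i+ndy_i$, $0\le i<j$, has value
$$\sum_{i=0}^{j}(x_i+dy_{i-1})\,n^i,\qquad x_j=y_{-1}=0.$$
This is an ordinary base-$n$ expansion, so it determines every $x_i$ and $y_i$. Hence (a′) holds. ∎
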